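# Utility Design for Distributed Resource Allocation: Sharp Bounds on the Optimal Price of Anarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed resource allocation, the best price of anarchy attainable with additive local utilities is known to be the value of a linear program. We strengthen this result in two ways. First, a single instance shows that the same value is optimal among all utilities that ignore the names of the resources and the action sets of the other agents. Second, we bound the value by explicit quantities. Let the welfare basis be concave, with Poisson concavity ratio $\alpha$. Under sublinear growth, $\alpha$ is the best approximation ratio achievable in polynomial time unless P = NP. We prove that the optimal price of anarchy lies between $\max\{\alpha/(2-\alpha),\,6\alpha/7\}$ and $\alpha$. Thus the best equilibrium guarantee loses at most twice as much as the best efficient algorithm, and the factor two is sharp. We also identify all concave bases for which the value equals $\alpha$. For a bounded number of agents, the comparison is with a binomial ratio and the sharp factor is four. For an arbitrary positive basis, we determine the optimal loss within a factor of seven.

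## I. Introduction

One way to control a multiagent system is to give each agent a utility function and let the agents reach an equilibrium. The guarantee of such a design is its *price of anarchy*, the worst ratio between equilibrium welfare and optimal welfare.

Paccagnan, Chandan and Marden [1] studied this problem when a resource of value $v$ used by $j$ agents produces welfare $v\,w(j)$. Their main theorem computes the best additive utilities by a linear program. Two questions remain. Could utilities of a more general form do better? And how large is the value of the program, compared with what a centralized algorithm can guarantee? This paper addresses both.

**Related Works.** Gairing [2] found the optimal value $1-1/e$ for covering problems. The program of [1] was specialized to concave and convex bases in [3]. It was extended to several bases in [4], and to information networks in [5], [6]. For congestion games, [7] shows that tolls linear in the resource cost are optimal among tolls set resource by resource.

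The closest earlier guarantee is due to Chandan, Paccagnan and Marden [8]. They achieve $1-c/e$ for nondecreasing concave bases of curvature $c$, which is optimal over that class. For a sublinear basis and arbitrarily many agents, however, $c=1$. They also find the exact value for the bases $(1-c)j+c\min\{j,\ell\}$.

On the centralized side, Barman, Fawzi and Fermé [9] give a polynomial-time algorithm whose ratio is the Poisson concavity ratio $\alpha$. They prove matching NP-hardness when $w(j)=o(j)$. They note that the optimal price of anarchy equals $\alpha$ for multi-coverage, and that it can be smaller for vehicle-target assignment. We know of no earlier bound on the loss of utility design in terms of $1-\alpha$.

**Contributions.**

1. We show that the value of the program in [1] is optimal among a much larger class of utilities. These may be nonlinear, non-additive and agent-specific, and may depend on the entire allocation (Theorem 1).
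2. For concave bases, we bound the optimal loss by four times the binomial loss and by twice the Poisson loss. Both constants are sharp. The mechanisms solve tridiagonal linear systems (Theorems 2 and 3).
3. We characterize when the optimal price of anarchy equals $\alpha$. Among sublinear concave bases, this happens only for multi-coverage (Theorem 3).
4. We give a two-sided estimate for every positive basis and every number of agents (Theorem 4).

**Organization.** Section II recalls the model and the program. Section III treats general utilities, Section IV concave bases, and Section V arbitrary bases. The proofs are in the Appendix.

**Notation.** We write $[n]=\{1,\dots,n\}$ and $H_j=\sum_{k=1}^j1/k$. For a function $u$ on consecutive integers, let
$$\Delta u(j)=u(j)-u(j-1),\qquad \kappa_u(j)=2u(j)-u(j-1)-u(j+1).$$
We call $u$ concave if $\kappa_u\ge0$. Binomial and Poisson variables are denoted by $\mathrm{Bin}(n,p)$ and $\mathrm{Poi}(x)$.

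## II. Model and performance metrics

### A. Problem formulation

An instance has a set $N$ of at most $n$ agents, a finite set $\mathcal R$ of resources with values $v_r\ge0$, and nonempty action sets $\mathcal A_i\subseteq2^{\mathcal R}$. An allocation $a=(a_i)_{i\in N}$, with $a_i\in\mathcal A_i$, has welfare
$$W(a)=\sum_{r\in\mathcal R}v_r\,w(|a|_r),$$
where $|a|_r$ counts the agents that use $r$. The *welfare basis* satisfies $w(0)=0$ and $w(j)>0$ for $j\ge1$. Scaling $w$ changes none of the ratios below, so we take $w(1)=1$. We consider instances with $\max_aW(a)>0$.

**Example 1 (Multi-coverage).** Here $w(j)=\min\{j,\ell\}$ for an integer $\ell\ge1$.

**Example 2 (Vehicle-target assignment).** Each vehicle acquires its targets with probability $p\in(0,1)$. This gives $w_p(j)=(1-(1-p)^j)/p$.

### B. Local utility design and the price of anarchy

A function $f:[n]\to\mathbb R$ defines the additive utilities
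$$U_i(a)=\sum_{r\in a_i}v_rf(|a|_r).\tag{1}$$
The resulting game has a pure Nash equilibrium [10]. The price of anarchy of a mechanism is the infimum of $W(a^{\rm ne})/\max_aW(a)$ over all instances and all their pure equilibria $a^{\rm ne}$. Its *loss* is one minus this number.

Let
$$\mathcal I_n=\{(j,y,z)\in\mathbb Z_{\ge0}^3:\ y\le j,\ j+z\le n\}\setminus\{(0,0,0)\}.$$
A triple describes a resource with $j$ users, of whom $y$ leave while $z$ others join. Define
$$\begin{aligned}\mu_n(w)=\min_{f,\mu}\ &\mu\\ \text{s.t. }&w(j-y+z)+yf(j)-zf(j+1)\le\mu\,w(j)\quad\forall(j,y,z)\in\mathcal I_n,\end{aligned}\tag{2}$$
where terms with coefficient zero are omitted. By [1, Theorem 4], the best price of anarchy among the utilities (1) is
$$\mathrm{PoA}^\star(w,n)=1/\mu_n(w).$$
The program in [1] uses different indices and omits redundant constraints.

We recall why a feasible pair $(f,\mu)$ gives a guarantee. Summing the constraints over the resources, with weights $v_r$, yields
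$$W(a')+\sum_{i\in N}\big[U_i(a)-U_i(a_i',a_{-i})\big]\le\mu W(a)\qquad\forall a,a'.\tag{3}$$
Hence every equilibrium attains at least $1/\mu$ of the optimum. Taking expectations extends this to coarse correlated equilibria, and the same applies to all guarantees below.

## III. Uncoupled mechanisms and their limitations

The form (1) is restrictive. We now allow an agent's utility to use almost anything except the options of the other agents. The name is borrowed, by analogy, from [11].

**Definition 1.** A mechanism is *uncoupled* if $U_i(a)$ is a function of $i$, $N$, $\mathcal R$, the values $(v_r)$, the set $\mathcal A_i$ and the allocation $a$. This function must be unchanged when one permutation of $\mathcal R$ is applied simultaneously to the values, to $\mathcal A_i$ and to $a$.

The class contains (1) and the common utility $U_i=W$. It also contains non-oblivious local search, in the style of [12], with any potential that is invariant under renaming resources.

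**Theorem 1 (One worst case for all uncoupled mechanisms).** *Let $w$ be any welfare basis and let $n\ge1$. There is an instance with $n$ agents, unit resource values and at most two actions per agent, together with an allocation $a^{\rm ne}$, such that:*

*i) $a^{\rm ne}$ is a Nash equilibrium under every uncoupled mechanism;*

*ii) $W(a^{\rm ne})=\mathrm{PoA}^\star(w,n)\cdot\max_aW(a)$.*

*Consequently, an optimal solution of (2) is optimal among all uncoupled mechanisms.*

Every upper bound on $\mathrm{PoA}^\star$ below therefore holds for all uncoupled mechanisms. Every lower bound is attained with utilities of the form (1).

## IV. Characterizing the optimal price of anarchy

### A. A bounded number of agents

Define the *binomial concavity ratio*
$$\alpha_n(w)=\min_{x\in[n]}\frac{\mathbb E\,w(\mathrm{Bin}(n,x/n))}{w(x)}.$$
It measures the welfare that survives when a load $x$ is replaced by $n$ independent choices with the same mean.

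**Theorem 2 (Sharp factor four).** *Let $n\ge2$ and let $w$ be concave on $\{0,\dots,n\}$, not necessarily monotone. Write $\alpha_n=\alpha_n(w)$.*

*i) It holds that*
$$\frac{\alpha_n}{4-3\alpha_n}\le\mathrm{PoA}^\star(w,n)\le\alpha_n.$$
*Equivalently, $1/\alpha_n-1\le\mu_n(w)-1\le4(1/\alpha_n-1)$. The lower bound on the price of anarchy is guaranteed by $f=\Delta g$, where $g(0)=0$, $g(n)=w(n)$ and*
$$g(k)+\frac{2k(n-k)}{n}\,\kappa_g(k)=w(k),\qquad k\in[n-1].\tag{4}$$

*ii) No constant smaller than $4$ is valid for all $n$, even for increasing concave $w$.*

The system (4) is tridiagonal and can be solved in $O(n)$ arithmetic operations.

### B. Outline of proof

**Step 1.** We reward agents by their marginal contribution to a concave surrogate $g$. For $g=w$, the inefficiency of this rule is governed by $\min\{j,n-j\}\kappa_w(j)$; see [3, Corollary 1]. That choice is poor at a kink. In Example 1 it gives $1/2$ whenever $n\ge2\ell$, although $\alpha_n\to1$ as $\ell\to\infty$. Equation (4) lowers $g$ just enough to pay for its own second differences.

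**Step 2.** The deficit $d=w-g$ satisfies an exact identity. It equals the binomial loss of $w$ plus a linear operator applied to $d$.

**Step 3.** This operator is nonnegative, and it shrinks positive concave functions by a factor of at least $3/4$. This gives the constant $4=1/(1-3/4)$. With arbitrarily many agents, the shrinking factor is $1/2$.

**Step 4.** For sharpness, we construct dual solutions in which many agents leave and join each resource while its load hardly changes.

### C. An arbitrary number of agents

Now let $w$ be concave on all nonnegative integers. Since it is positive, it is nondecreasing. The value $\mu_n(w)$ is nondecreasing in $n$. Put
$$\mathrm{PoA}^\star(w)=\inf_n\mathrm{PoA}^\star(w,n),\qquad w'_\infty=\lim_{j\to\infty}\Delta w(j),$$
and recall the Poisson concavity ratio of [9],
$$\alpha(w)=\inf_{x\in\{1,2,\dots\}}\frac{\mathbb E\,w(\mathrm{Poi}(x))}{w(x)}.$$

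**Theorem 3 (Sharp factor two).** *Let $w$ be concave and write $\alpha=\alpha(w)$.*

*i) It holds that*
$$\max\Big\{\frac{\alpha}{2-\alpha},\ \frac67\,\alpha\Big\}\le\mathrm{PoA}^\star(w)\le\alpha.$$
*In particular, $1-\alpha\le1-\mathrm{PoA}^\star(w)\le2(1-\alpha)$. The lower bound on the price of anarchy is guaranteed for every number of agents by $f=\Delta g$, where $g$ is the unique function with $0\le g\le w$ and*
$$g(k)+k\,\kappa_g(k)=w(k),\qquad k\ge1.\tag{5}$$

*ii) The factor $2$ is sharp. In Example 2, as $p\to0$,*
$$\alpha(w_p)=1-\tfrac p2+O(p^2),\qquad\mathrm{PoA}^\star(w_p)=1-p+o(p).$$

*iii) Suppose that $w$ is not linear, and let $\ell$ be the largest integer with $w(\ell)=\ell$. Then $\mathrm{PoA}^\star(w)=\alpha$ if and only if*
$$\Delta w(\ell+1)\cdot\mathbb E\,w(\mathrm{Poi}(\ell))\le\ell\,w'_\infty.\tag{6}$$
*In particular, if $w(j)=o(j)$, then equality holds if and only if $w(j)=\min\{j,\ell\}$ for all $j$.*

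**Remark 1.** For $w(j)=o(j)$, approximating the optimal welfare within $\alpha+\varepsilon$ is NP-hard [9]. The reduction there fits our model, with one agent for each vertex of the label cover instance. Claim i) thus compares utility design with the best efficient centralized algorithm. None of our proofs uses this hardness result.

**Remark 2.** The bases solved in [8] have $\Delta w(\ell+1)=w'_\infty$, so they satisfy (6). Condition (6) fails for $w(j)=j^d$ with $0<d<1$, and for every $w_p$. For these bases, no uncoupled mechanism reaches $\alpha$.

## V. Arbitrary welfare functions

The program (2) allows any positive basis. Let $\hat w$ be the least concave majorant of $w$ on $\{0,\dots,n\}$, and define
$$\beta=\min_{j\in[n]}\frac{w(j)}{\hat w(j)},\qquad\eta=\max\Big\{1-\alpha_n(\hat w),\ \frac{1-\beta}3\Big\}.$$

**Theorem 4 (The loss for every basis).** *Let $w$ be any welfare basis and let $n\ge2$.*

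*i) It holds that $\eta\le1-\mathrm{PoA}^\star(w,n)\le7\eta$.*

*ii) If $w$ is nondecreasing, then $(1-1/e)\beta\le\mathrm{PoA}^\star(w,n)\le\frac43\beta$.*

Up to constants, the loss therefore has only two sources: the distance of $w$ from concavity, and the binomial loss of $\hat w$.

## VI. Conclusions

The program of [1] gives the limit of every uncoupled mechanism. For concave welfare, its loss is between one and two times the Poisson loss. The factor two is sharp, and the cases with factor one are characterized.

We have not determined the smallest value of $\mathrm{PoA}^\star(w)$ for each fixed $\alpha\in(1-1/e,1)$. Theorem 3 is asymptotically tight as $\alpha\to1$, while the guarantee $1-1/e$ of [8] remains better for $\alpha$ close to $1-1/e$. We do not claim that $6/7$ or the constants in Theorem 4 are optimal.

## Appendix

### Proof of Theorem 1

**Step 1: duality.** Call $\theta:\mathcal I_n\to\mathbb R_{\ge0}$ *balanced* if
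$$\sum_{y,z}y\,\theta(k,y,z)=\sum_{y,z}z\,\theta(k-1,y,z)\qquad\forall k\in[n].\tag{7}$$
A nonzero balanced $\theta$ has $\sum\theta\,w(j)>0$. Otherwise it would be supported on triples $(0,0,z)$, which violates (7) for $k=1$.

Program (2) is feasible: take the constant $f=\max_lw(l)/l$ and $\mu$ large. The triple $(1,0,0)$ gives $\mu\ge1$. The variables $f(k)$ are free, and their dual constraints are (7). Linear programming duality therefore gives
$$\mu_n(w)=\max_{\theta\ne0\text{ balanced}}\ \frac{\sum\theta(j,y,z)\,w(j-y+z)}{\sum\theta(j,y,z)\,w(j)}.\tag{8}$$
The maximum is attained on an extreme ray of the cone of balanced weights. This cone is defined by integer constraints, so there is an integer-valued maximizer $\theta$.

**Step 2: the instance.** We use a fully symmetric variant of the construction in [1]. For each $(j,y,z)\in\mathcal I_n$ and each ordering $(i_1,\dots,i_n)$ of the agents, create $\theta(j,y,z)$ resources of unit value. Put them in $a_i^{\rm ne}$ for $i\in\{i_1,\dots,i_j\}$, and in $a_i^{\rm opt}$ for $i\in\{i_{y+1},\dots,i_{j+z}\}$. Let $\mathcal A_i=\{a_i^{\rm ne},a_i^{\rm opt}\}$. By (8),
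$$W(a^{\rm opt})=\mu_n(w)\,W(a^{\rm ne}).$$

**Step 3: indifference.** Fix an agent $i$ and a set $S\subseteq N\setminus\{i\}$ of size $k-1$. Consider the resources whose users in $a^{\rm ne}$, other than $i$, are exactly the agents in $S$. The numbers of such resources in $a_i^{\rm ne}\setminus a_i^{\rm opt}$ and in $a_i^{\rm opt}\setminus a_i^{\rm ne}$ are, respectively,
$$(k-1)!\,(n-k)!\sum_{y,z}y\,\theta(k,y,z)\quad\text{and}\quad(k-1)!\,(n-k)!\sum_{y,z}z\,\theta(k-1,y,z).$$
They are equal by (7). Pair these resources, for every $S$, and let $\tau$ swap the members of each pair.

The permutation $\tau$ exchanges $a_i^{\rm ne}$ and $a_i^{\rm opt}$. It preserves the values, the set $\mathcal A_i$, and the equilibrium action of every other agent. Hence every uncoupled mechanism satisfies
$$U_i(a^{\rm ne})=U_i(a_i^{\rm opt},a_{-i}^{\rm ne}).$$
This proves i). Applying (3) with an optimal solution of (2) shows that no allocation has welfare above $\mu_n(w)W(a^{\rm ne})$. This proves ii). ∎

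### Proof of Theorem 2

The proof uses Lemmas 1–4, which follow it. We also use an elementary identity. Any function $u$ on $\{0,\dots,n\}$ is an affine function minus $\sum_k\kappa_u(k)(\,\cdot-k)^+$. So, if $X$ takes values in this set and has integer mean $x$, then
$$u(x)-\mathbb Eu(X)=\sum_k\kappa_u(k)D_k,\qquad D_k=\mathbb E(X-k)^+-(x-k)^+\ge0.\tag{9}$$
Here $D_k=\mathbb E(X-k)^+$ for $k\ge x$, and $D_k=\mathbb E(k-X)^+$ for $k\le x$.

**Claim i).** Lemma 1 gives $\mathrm{PoA}^\star(w,n)\le\alpha_n$.

For the other bound, let $g$ be concave, let $(j,y,z)\in\mathcal I_n$, and put $l=j-y+z$. Then
$$g(l)+y\Delta g(j)-z\Delta g(j+1)\le g(j)+\min\{y,z\}\,\kappa_g(j).\tag{10}$$
Indeed, for $z\ge y$ the left side is $g(l)-(l-j)\Delta g(j+1)+y\kappa_g(j)$. For $z<y$ it is $g(l)+(j-l)\Delta g(j)+z\kappa_g(j)$. Concavity gives (10) in both cases.

Let $g$ solve (4), and put $\mu=4/\alpha_n-3$. By Lemma 2 with $c=2$, the function $g$ is concave and $w\le\mu g$. Moreover,
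$$\min\{y,z\}\le\min\{j,n-j\}\le2j(n-j)/n,$$
so the right side of (10) is at most $w(j)$. Hence $(\mu\Delta g,\mu)$ is feasible for (2). Multiplying the utilities by $\mu$ does not change the equilibria.

**Claim ii).** Let $n=2m$, $\varepsilon=m^{-2}$, and
$$w(j)=j-\varepsilon\sum_{k\ge m}(j-k)^+,\qquad0\le j\le n.$$
For $m\ge2$, this function is increasing and concave, and $w(j)\ge j(1-1/m)$. Lemma 4 gives $\mu_n(w)-1\ge(1-o(1))\varepsilon$ as $m\to\infty$.

Let $X\sim\mathrm{Bin}(n,x/n)$ and $s=m^{3/4}$. By (9), $w(x)-\mathbb Ew(X)=\varepsilon\sum_{k\ge m}D_k$.

- Suppose $x\ge m-s$. Applying (9) to $u(j)=-j^2/2$ gives
$$\sum_kD_k=\tfrac12\mathrm{Var}X=\tfrac x2\big(1-\tfrac xn\big)\le x\Big(\frac14+\frac s{4m}\Big).$$
- Suppose $x<m-s$. Then
$$\sum_{k\ge m}D_k\le\mathbb E\big[((X-m)^+)^2\big]\le\frac{\mathbb E(X-x)^4}{s^2}\le\frac{3x^2+x}{s^2}\le\frac{4x}{\sqrt m}.$$

Thus $1/\alpha_n-1\le(1/4+o(1))\varepsilon$, which proves the claim. ∎

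**Lemma 1.** *Every welfare basis satisfies $\mathrm{PoA}^\star(w,n)\le\alpha_n(\hat w)$.*

*Proof.* Fix $x\in[n]$, and put $p=x/n$ and $q=1-p$. There is a random variable $L\in\{0,\dots,n\}$ with $\mathbb EL=x$ and $\mathbb Ew(L)=\hat w(x)$. Let $T$ be a uniformly random subset of $[n]$ of size $L$. Independently, let $S$ contain each element of $[n]$ independently with probability $p$.

Let $\theta$ be the law of $(|S|,|S\setminus T|,|T\setminus S|)$, with the mass at the origin discarded. The two sides of (7) are $kq\Pr(|S|=k)$ and $(n-k+1)p\Pr(|S|=k-1)$, which are equal. By (8),
$$\mu_n(w)\ge\frac{\hat w(x)}{\mathbb Ew(|S|)}\ge\frac{\hat w(x)}{\mathbb E\hat w(|S|)}.\qquad∎$$

**Lemma 2.** *Let $w$ be concave, let $c\ge1$, and put $m_k=ck(n-k)/n$. The system*
$$g(0)=0,\qquad g(n)=w(n),\qquad g(k)+m_k\kappa_g(k)=w(k)\quad(k\in[n-1])$$
*has a unique solution. It is concave and satisfies*
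$$\frac{\alpha_n}{2c-(2c-1)\alpha_n}\,w\le g\le w.$$

*Proof.* The system is strictly diagonally dominant, so it has a unique solution. Put $d=w-g$. Then $d(0)=d(n)=0$, and for $k\in[n-1]$,
$$d(k)=m_k\kappa_g(k),\qquad\kappa_d(k)+d(k)/m_k=\kappa_w(k)\ge0.$$
At a negative minimum of $d$, the left side of the second relation would be negative. Hence $d\ge0$, and so $g$ is concave.

Let $x$ attain $\delta=\max_{k\in[n-1]}d(k)/w(k)$. Take $X$, $P_k$ and $Q_k$ as in Lemma 3. Applying (9) to $g$ gives
$$g(x)-\mathbb Eg(X)=\sum_{k=1}^{n-1}\frac{Q_k}{c}\,d(k).$$
Substituting $g=w-d$, we obtain
$$d(x)=w(x)-\mathbb Ew(X)+\sum_{k=1}^{n-1}\Big(P_k-\frac{Q_k}c\Big)d(k).\tag{11}$$

By Lemma 3 i), the coefficients in this sum are nonnegative. We may therefore bound $d(k)$ by $\delta w(k)$. By Lemma 3 ii), the sum is then at most $\gamma\delta\,\mathbb Ew(X)$, where $\gamma=1-1/(2c)$.

Put $r=\mathbb Ew(X)/w(x)\in[\alpha_n,1]$. Dividing (11) by $w(x)$ gives $\delta\le1-r+\gamma r\delta$. Hence
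$$1-\delta\ge\frac{(1-\gamma)r}{1-\gamma r}=\frac r{2c-(2c-1)r}.$$
The last expression is increasing in $r$, which completes the proof. ∎

**Lemma 3.** *Let $x\in[n-1]$ and $X\sim\mathrm{Bin}(n,x/n)$, and write $P_k=\Pr(X=k)$. For $k\in[n-1]$, put $Q_k=nD_k/(k(n-k))$, with $D_k$ as in (9). Then:*

*i) $Q_k\le P_k$ for all $k\in[n-1]$;*

*ii) every nonnegative concave $w$ on $\{0,\dots,n\}$ satisfies*
$$\sum_{k=1}^{n-1}Q_kw(k)\ge\frac12\sum_{k=1}^{n-1}P_kw(k).$$

*Proof.* Put $p=x/n$ and $q=1-p$. The definitions are symmetric under the reflection $(X,x,k)\mapsto(n-X,n-x,n-k)$.

**Part a): the ratio $Q_k/P_k$ is unimodal.** We have $(k-x)P_k=kqP_k-(k+1)qP_{k+1}$. Summing over $k\ge x$ gives de Moivre's identity $D_x=xqP_x$. Thus $Q_x=P_x$.

For $k\ge x$, the formula $D_k=\sum_{i\ge1}iP_{k+i}$ yields
$$\frac{Q_k}{P_k}=\frac nk\sum_{i\ge1}i\Big(\frac pq\Big)^i\,\frac{\prod_{t=1}^{i-1}(n-k-t)^+}{\prod_{t=1}^i(k+t)}.$$
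This is nonincreasing in $k$. By reflection, the ratio is nondecreasing for $k\le x$. This proves i).

It also shows that $\sigma_k=2Q_k-P_k$ is nonnegative on an interval $J\subseteq[n-1]$ containing $x$, and negative on $[n-1]\setminus J$.

**Part b): two linear inequalities.** We claim that
$$\sum_{k=1}^{n-1}(n-k)\sigma_k\ge0,\qquad\sum_{k=1}^{n-1}k\sigma_k\ge0.\tag{12}$$
By reflection, it suffices to prove the first. Since $\sum_{k=1}^{n-1}P_k(n-k)/n=q-q^n$, it is equivalent to
$$\sum_{k=1}^{n-1}\frac{D_k}k\ge\frac{q-q^n}2.\tag{13}$$

The function $u(j)=-jH_j$ has $\kappa_u(k)=1/k$. By (9), the left side of (13) equals
$$\mathbb E[XH_X]-xH_x=x\big(\mathbb EH_{1+Y}-H_x\big),\qquad Y\sim\mathrm{Bin}(n-1,p).$$
Recall that $\mathbb E[1/(1+\mathrm{Bin}(i-1,p))]=(1-q^i)/(ip)$. Adding one Bernoulli variable at a time gives $\mathbb EH_Y=\sum_{i=1}^{n-1}(1-q^i)/i$. Using $\sum_{i\ge1}q^i/i=-\ln p$, we obtain
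$$\sum_{k=1}^{n-1}\frac{D_k}k=1-q^n+x\big(H_{n-1}-H_x+\ln p\big)+x\sum_{i\ge n}\frac{q^i}i.\tag{14}$$

The trapezoidal rule overestimates $\int_x^ndt/t=-\ln p$. Therefore
$$x\big(H_{n-1}-H_x+\ln p\big)\ge-x\Big(\frac1{2x}+\frac1{2n}\Big)=-\frac{1+p}2.$$
Jensen's inequality and $q/p\le n$ give
$$x\sum_{i\ge n}\frac{q^i}i=q^n\sum_{t\ge0}pq^t\frac n{n+t}\ge q^n\frac n{n+q/p}\ge\frac{q^n}2.$$
Substituting these two bounds in (14) proves (13).

**Part c): concave functions.** We use a sign-change argument, as in [13]. Let $h$ be the affine function that agrees with $w$ at the ends of $J$. If $J=\{x\}$, take a supporting line at $x$.

Then $w\ge h$ on $J$ and $w\le h$ outside $J$. In particular, $h(0)\ge0$ and $h(n)\ge0$. By (12),
$$\sum_k\sigma_kw(k)\ge\sum_k\sigma_kh(k)=\frac{h(0)}n\sum_k(n-k)\sigma_k+\frac{h(n)}n\sum_kk\sigma_k\ge0.$$
This proves ii). ∎

**Lemma 4.** *Consider a sequence of concave bases $w$ on $\{0,\dots,2m\}$, with $w(1)=1$ and $m\to\infty$, and accompanying numbers $\varepsilon>0$. Suppose that $\kappa_w(k)\le\varepsilon$ for all $k$, and that $\kappa_w(k)\ge(1-o(1))\varepsilon$ uniformly for $m\le k<2m$. Then $\mu_{2m}(w)-1\ge(1-o(1))\varepsilon$.*

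*Proof.* Put
$$t=\lceil m^{1/3}\rceil,\qquad s=\lceil m^{3/4}\rceil,\qquad M=m-2s-t-1,\qquad\rho=1+t/M.$$
For large $m$, define
$$\theta(m,0,1)=\theta(m+2s+1,1,0)=1,$$
$$\theta(m+i,M,M+t)=\theta(m+2s+1-i,M+t,M)=\rho^{i-1}/M\qquad(i\in[s]),$$
and let $\theta=0$ elsewhere. All these triples lie in $\mathcal I_{2m}$.

For $i\in[s+1]$, both sides of (7) equal $\rho^{i-1}$ at $k=m+i$ and at $k=m+2s+2-i$. They vanish at all other $k$. Hence $\theta$ is balanced, and so
$$\sum\theta\,[w(j-y+z)-w(j)]=\sum\theta\,\big[w(j-y+z)-w(j)+y\Delta w(j)-z\Delta w(j+1)\big].$$

The bracket on the right vanishes for the two triples of weight one. For every other triple in the support, it is at least
$$M\kappa_w(j)-\varepsilon t^2/2\ge(1-o(1))\varepsilon m.$$
These other triples have total weight $\Theta=2(\rho^s-1)/t$. This tends to infinity because $st/M\ge m^{1/12}$.

Finally, $w(j)\le j$ gives $\sum\theta\,w(j)\le(m+2s+1)(\Theta+2)$. The claim follows from (8). ∎

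### Proof of Theorem 3

**Claim i).** Fix $x$. The variables $\mathrm{Bin}(n,x/n)$ converge in law to $\mathrm{Poi}(x)$ and have bounded second moments. Since $w(j)\le j$, the expectations of $w$ converge. Lemma 1 now gives $\mathrm{PoA}^\star(w)\le\alpha$.

*Construction of $g$.* A binomial variable is smaller in the convex order than the Poisson variable with the same mean; see [9, Section 2]. Hence $\alpha_n\ge\alpha$.

Apply Lemma 2 with $c=1$ for each $n$, and take a pointwise convergent subsequence as $n\to\infty$. The limit $g$ is concave, solves (5), and satisfies
$$\frac\alpha{2-\alpha}\,w\le g\le w.$$

For uniqueness, let $u$ be the difference of two solutions between $0$ and $w$. Then $u(0)=0$ and $u(k+1)-2u(k)+u(k-1)=u(k)/k$. If $u(1)>0$, induction gives $u(k)\ge ku(1)$. All second differences are then at least $u(1)$, which contradicts $|u(k)|\le k$. The case $u(1)<0$ is symmetric, so $u=0$.

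Since $\min\{y,z\}\le j$, relations (5) and (10) show that $(\mu\Delta g,\mu)$ is feasible for every $n$ whenever $w\le\mu g$. This proves the guarantee $\alpha/(2-\alpha)$.

*The guarantee $6\alpha/7$.* Let $X\sim\mathrm{Poi}(x)$ with $x\ge1$ an integer, and let $P_k=\Pr(X=k)$. It suffices to show that $\mathbb Ew(X)\le\frac76g(x)$.

The function $g$ is nonnegative and concave. Hence (9) applies to it, by monotone convergence, and
$$g(x)\ge\sum_{k\ge1}\kappa_g(k)\min\{x,k\}.$$
Combining (5) and (9) gives
$$\mathbb Ew(X)=g(x)+\sum_{k\ge1}b_k\kappa_g(k),\qquad b_k=kP_k-D_k.$$
We must therefore prove
$$\sum_{k\ge1}b_k\kappa_g(k)\le\frac16\sum_{k\ge1}\min\{x,k\}\,\kappa_g(k).\tag{15}$$

From $\mathbb E[(X-x)\mathbf 1_{X\ge k}]=kP_k$ we get
$$b_k=\begin{cases}(k-x)\Pr(X\ge k),&k\ge x,\\(x-k)\Pr(X<k),&k\le x.\end{cases}$$
In particular, $b_x=0$. Stirling's bound gives $P_x\le(2\pi x)^{-1/2}$. We now show that $b_k\le\min\{x,k\}/6$, except when $(x,k)=(1,2)$.

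- **Case $k=x-1\ge1$.** Here $D_k\ge\Pr(X<k)=b_k$. So $b_k\le kP_k/2=kP_x/2\le k/6$.

- **Case $1\le k\le x-2$.** Here $b_k\le kP_k\le kP_{x-2}=k(1-1/x)P_x\le k/6$. The last step holds because $(1-1/x)(2\pi x)^{-1/2}$ is largest at $x=3$, where it is below $0.154$.

- **Case $x\ge3$ and $k=x+t$ with $t\ge1$.** For $t=1$, we have $b_k\le1/2\le x/6$, since an integer mean is a median of the Poisson law [14]. For $t\ge2$, the tail $\Pr(X\ge x+i)$ is convex in $i\ge0$. Hence
$$xP_x=D_x=\sum_{i\ge1}\Pr(X\ge x+i)\ge(2t-1)\Pr(X\ge x+t).$$
Thus $b_k\le\frac23xP_x\le x/6$.

- **Case $x\in\{1,2\}$ and $k\ge3$.** The inequality $\Pr(X\ge k+1)\le\frac x{k+1}\Pr(X\ge k)$ shows that $b_k$ is nonincreasing for $k\ge3$. For $x=1$, we have $b_3=2-5/e<1/6$. For $x=2$, we have $b_3=1-5/e^2<1/3$.

In the exceptional case $(x,k)=(1,2)$, equation (5) gives $3\kappa_g(1)-2\kappa_g(2)=\kappa_w(1)\ge0$. Therefore
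$$b_2\kappa_g(2)\le\tfrac35\big(1-\tfrac2e\big)\big(\kappa_g(1)+\kappa_g(2)\big)\le\tfrac16\big(\kappa_g(1)+\kappa_g(2)\big).$$
Since $b_1=0$ when $x=1$, this completes the proof of (15).

**Claim ii).** Put $\lambda=-\ln(1-p)\ge p$. By concavity of $u\mapsto1-e^{-ux}$,
$$\frac{\mathbb Ew_p(\mathrm{Poi}(x))}{w_p(x)}=\frac{1-e^{-px}}{1-e^{-\lambda x}}\ge\frac p\lambda.$$
At $x=1$, the ratio is $(1-e^{-p})/p$. Thus $\alpha(w_p)=1-p/2+O(p^2)$, and Claim i) gives $\mathrm{PoA}^\star(w_p)\ge1-p-O(p^2)$.

Conversely, $\kappa_{w_p}(k)=p(1-p)^{k-1}$. Lemma 4 applies with $m=\lfloor p^{-1/2}\rfloor$ and $\varepsilon=p$. It gives $\mathrm{PoA}^\star(w_p)\le1-p+o(p)$.

**Claim iii), necessity.** Suppose that $\mathrm{PoA}^\star(w)=\alpha$, and put $\mu=1/\alpha$. Since $w$ is concave and not linear, $\alpha<1$.

For $X\sim\mathrm{Poi}(x)$, we have $w(X)\ge w(x)(1-|X-x|/x)$. So the Poisson ratio at $x$ is at least $1-x^{-1/2}$. The infimum defining $\alpha$ is therefore attained. From now on, let $x$ be a minimizer.

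For each $n$, some $f$ is feasible for (2) with this $\mu$. The triples $(j,1,0)$ and $(j-1,0,1)$ give $|f(j)|\le\mu w(j)$. A pointwise limit along a subsequence is thus feasible for every $n$. Using the triples $(j,j,l)$, this limit satisfies
$$w(l)+jf(j)-lf(j+1)\le\mu w(j)\qquad\forall j,l\ge0.\tag{16}$$

Set $l=x$ and average over $j\sim\mathrm{Poi}(x)$. The terms containing $f$ cancel, and both sides have mean $w(x)$. Hence (16) is an equality for $l=x$ and every $j$. Comparing with $l=x\pm1$ yields
$$\Delta w(x+1)\le f(j+1)\le\Delta w(x)\qquad\forall j\ge0.\tag{17}$$

The equality at $j=0$ gives $f(1)=w(x)/x$. By (17) and concavity, $w$ is linear on $\{0,\dots,x\}$, so $x\le\ell$. If $x<\ell$, then (17) forces $f\equiv1$. The equalities then read $j=\mu w(j)$, so $w$ is linear, a contradiction. Thus $x=\ell$.

By (17), $f$ is bounded. Dividing the equalities by $j$ shows that $f(j)\to\mu w'_\infty$. Hence $\Delta w(\ell+1)\le\mu w'_\infty$. Since $\mu=\ell/\mathbb Ew(\mathrm{Poi}(\ell))$, this is (6).

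**Claim iii), sufficiency.** Assume (6), and put $\mu=\ell/\mathbb Ew(\mathrm{Poi}(\ell))\le1/\alpha$. We use the standard solution of the Poisson Stein equation [15]. Let
$$Z_{j,t}=\mathrm{Bin}(j,t)+\mathrm{Poi}(\ell(1-t)),$$
with independent summands, and define
$$f(j+1)=\mu\int_0^1\mathbb E\,\Delta w(1+Z_{j,t})\,dt,\qquad j\ge0.$$
Differentiation gives
$$\frac d{dt}\mathbb Ew(Z_{j,t})=j\,\mathbb E\Delta w(1+Z_{j-1,t})-\ell\,\mathbb E\Delta w(1+Z_{j,t}).$$
Integrating over $t\in[0,1]$, we obtain
$$w(\ell)+jf(j)-\ell f(j+1)=\mu w(j).$$

In particular, $f(1)=1=\Delta w(\ell)$. By concavity of $w$, the function $f$ is nonincreasing and $f\ge\mu w'_\infty$. By (6), it follows that $f\ge\Delta w(\ell+1)$. So $l=\ell$ maximizes $w(l)-lf(j+1)$ for every $j$, and (16) holds.

For a general triple, with $l=j-y+z$,
$$yf(j)-zf(j+1)=jf(j)-lf(j+1)-(j-y)\big(f(j)-f(j+1)\big).$$
The subtracted term is nonnegative, so $(f,\mu)$ is feasible for every $n$. Thus $\mathrm{PoA}^\star(w)\ge1/\mu\ge\alpha$, and equality follows from Claim i).

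Finally, if $w'_\infty=0$, then (6) says that $\Delta w(\ell+1)=0$. This means that $w(j)=\min\{j,\ell\}$. ∎

### Proof of Theorem 4

**Lower bounds on the price of anarchy.** We have $\beta\hat w\le w\le\hat w$. So, if $(f,\mu)$ is feasible for (2) with basis $\hat w$, then $(f,\mu/\beta)$ is feasible with basis $w$. Hence
$$\mathrm{PoA}^\star(w,n)\ge\beta\,\mathrm{PoA}^\star(\hat w,n).$$
By Theorem 2,
$$1-\mathrm{PoA}^\star(w,n)\le(1-\beta)+4\big(1-\alpha_n(\hat w)\big)\le7\eta.$$
If $w$ is nondecreasing, then so is $\hat w$. By [8, Theorem 1], every nondecreasing concave basis has optimal price of anarchy at least $1-1/e$. This gives the lower bound in ii).

**Upper bounds on the price of anarchy.** Lemma 1 gives $1-\mathrm{PoA}^\star(w,n)\ge1-\alpha_n(\hat w)$. The remaining bounds are trivial if $\beta=1$, so assume $\beta<1$.

Let $w(k)=\beta\hat w(k)$ with $k\in[n]$. There are integers $l_1<k<l_2$ such that $\hat w$ is affine on $[l_1,l_2]$ and equals $w$ at both ends. For $j\in\{k-1,k\}$, put $A=j+1-l_1$ and $B=l_2-j$. The weights
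$$\theta(j,0,B)=A,\qquad\theta(j+1,A,0)=B$$
are balanced. Since $\hat w$ is affine on this interval,
$$Aw(l_2)+Bw(l_1)=A\hat w(j)+B\hat w(j+1).$$
Therefore (8) gives
$$\mathrm{PoA}^\star(w,n)\le\frac{Aw(j)+Bw(j+1)}{A\hat w(j)+B\hat w(j+1)}.\tag{18}$$

For i), take $j=k$ if $l_2-k\le k-l_1$, and $j=k-1$ otherwise. In both cases, the load $k$ carries the larger of the weights $A$ and $B$. Concavity and nonnegativity give $\hat w(k\pm1)\le2\hat w(k)$. So the term with load $k$ is at least one third of the denominator in (18). Thus $\mathrm{PoA}^\star(w,n)\le1-(1-\beta)/3$.

For ii), take $j=k-1$, so that $A\le k$ and $B\ge2$. If $k=1$, the right side of (18) equals $\beta$. If $k\ge2$, monotonicity bounds the numerator by $(A+B)\beta\hat w(k)$. Concavity bounds the denominator from below by $(A+B-A/k)\hat w(k)$. Since
$$\frac A{k(A+B)}\le\frac1{k+2}\le\frac14,$$
the ratio is at most $4\beta/3$. ∎
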